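\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\def\Lie{\mathrm{Lie}}
\def\pre{\mathrm{pre}}
\def\post{\mathrm{post}}
\DeclareMathOperator*{\Res}{Res}
\def\vecotimes{\mathbin{\vec\otimes}}
\def\ooc#1#2{\mathbin{{\circ}_{#1(#2)}}}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title[A short proof of the criterion for the Dong Property]
{A short proof of the criterion for the Dong Property of a binary quadratic operad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kolesnikov and Sartayev determined the binary quadratic operads whose algebras
satisfy the analogue of the Dong Lemma. In this paper, we give a short
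self-contained proof of their criterion over an arbitrary field.
The main point is that necessity can be read off from a single coefficient:
it is enough to test the Dong Property on two multiples of the delta-function
and one constant distribution. In particular, whenever the property fails, it fails
for a finite-dimensional nilpotent algebra. As an application, we see that a black
Manin product of nontrivial operads is a Dong operad exactly when both factors are.
\end{abstract}

\maketitle

\section{Introduction}

Vertex and conformal algebras are usually built from a family of pairwise local
formal distributions over a Lie algebra. What makes this possible is the Dong Lemma
\cite{Li,Kac}, by which the $n$-products of such distributions remain local with
the initial ones. For other varieties of algebras the same statement may or may not
be true. Bokut and Kolesnikov \cite{BK} proved it for Novikov algebras and
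disproved it for pre-Lie and pre-associative ones.

The general answer is due to Kolesnikov and Sartayev \cite{KS}. They showed that
a binary quadratic operad $\mathcal P=\mathcal P(V,R)$ has the {\em Dong Property}
(i.e., the Dong Lemma holds for all $\mathcal P$-algebras) if and only if
\begin{equation}\label{eq:Criterion}
 (V^\vee\vecotimes V^\vee)\cap R^\perp=0,
\end{equation}
where $R^\perp$ is the space of relations of the Koszul dual operad $\mathcal P^!$.
For sufficiency, they tensor a $\mathcal P$-algebra with a free
$\mathcal P^!$-algebra and apply the classical Dong Lemma to the resulting Lie
algebra. For necessity, they present an algebra by infinitely many generators and
locality relations, expand a hypothetical consequence of these relations with
undetermined coefficients, and reach a contradiction by two telescoping summations.
This computation is written out for one operation without symmetry.
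(Here and below we refer to the arXiv text of \cite{KS}.)

Condition \eqref{eq:Criterion} is known to be equivalent to a family of identities
of degree~3, namely those that characterize 2-varieties \cite{Anderson,Zwier} and
algebraically coherent varieties \cite{GV}. This form appears in \cite{KS2}, where
the link with the Dong Property is obtained by quoting \cite{KS}.

In this paper, we prove both implications directly, for an arbitrary
finite-di\-men\-sion\-al space of operations. Once the criterion is written as a family
of identities, sufficiency follows by the binomial argument of the classical
Dong Lemma \cite{Li,Kac}, and no auxiliary Lie algebra is needed.
Our main contribution is the proof of necessity. If an element $t$ of an algebra
annihilates $p$ and $q$, then
\[
 p\sum_{k\in\mathbb Z}z^k,\qquad q\sum_{k\in\mathbb Z}z^k,\qquad t
\]
are pairwise local distributions over that same algebra, and the Dong Property
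forces $t$ to annihilate the products of $p$ and $q$. For generic $p,q,t$ this is
precisely the criterion.

In what follows, $\Bbbk$ is a field of any characteristic, algebras are non-unital,
$\mathbb Z_+$ is the set of nonnegative integers, and $\Bbbk_-$ is the sign module
of a symmetric group.

\section{Binary quadratic operads and identities of degree three}

We use the standard definitions \cite{GK,LV} in the notation of \cite{KS}.
Let $V$ be a finite-dimensional $S_2$-module with a basis $(e_i)_{i\in I}$.
Its elements are regarded as binary operations, $e_i(x_1,x_2)=x_1\circ_i x_2$,
and $(12)$ sends an operation to its opposite. Thus every left multiplication is
also a right multiplication, for another operation from~$V$.

The space of multilinear polynomials of degree~3 in these operations is
\[
 \mathcal F_V(3)=U_{12}\oplus U_{23}\oplus U_{31},
\]
where the three summands have the bases
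\begin{equation}\label{eq:Basis}
 (x_1\circ_i x_2)\circ_j x_3,\qquad
 (x_2\circ_i x_3)\circ_j x_1,\qquad
 (x_3\circ_i x_1)\circ_j x_2,\qquad i,j\in I,
\end{equation}
respectively. The first summand $U_{12}$ is also denoted by $V\vecotimes V$.

An $S_3$-submodule $R\subseteq\mathcal F_V(3)$ defines a binary quadratic operad
$\mathcal P=\mathcal P(V,R)$, whose algebras are the algebras with operations $V$
and identities $R$. The free algebra $\mathcal P\langle x_1,x_2,x_3\rangle$ is
graded by the degrees in $x_1,x_2,x_3$, and its component of multidegree $(1,1,1)$
is $\mathcal P(3)=\mathcal F_V(3)/R$.

Put $V^\vee=\Bbbk_-\otimes V^*$. The basis of $V^\vee$ dual to $(e_i)_{i\in I}$
gives a basis of $\mathcal F_{V^\vee}(3)$ of the form \eqref{eq:Basis}.
The spaces $\mathcal F_{V^\vee}(3)$ and $\mathcal F_V(3)$ are paired so that these
two monomial bases are dual to each other (up to signs, which play no role here),
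and $\mathcal P^!=\mathcal P(V^\vee,R^\perp)$. So \eqref{eq:Criterion} says that
$V^\vee\vecotimes V^\vee$ maps injectively into $\mathcal P^!(3)$.

\begin{lemma}[cf. \cite{KS2}]\label{lem:Dual}
Condition \eqref{eq:Criterion} is equivalent to
\begin{equation}\label{eq:Identities}
 U_{12}\subseteq R+U_{23}+U_{31}.
\end{equation}
\end{lemma}

\begin{proof}
Since $V^\vee\vecotimes V^\vee=(U_{23}+U_{31})^\perp$, the left-hand side of
\eqref{eq:Criterion} is $(R+U_{23}+U_{31})^\perp$. It vanishes if and only if
$R+U_{23}+U_{31}=\mathcal F_V(3)$.
\end{proof}

\section{The Dong Property: sufficiency of the criterion}

A formal distribution over a $\mathcal P$-algebra $A$ is a series from
$A[[z,z^{-1}]]$. Distributions in different variables are multiplied
coefficient-wise, and these products commute with multiplication by polynomials.
A pair $a(z),b(z)$ is {\em local} if there is $N\in\mathbb Z_+$ such that
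\[
 (w-z)^N\mu(a(w),b(z))=0\quad\text{for all }\mu\in V.
\]
As $\dim V<\infty$, it makes no difference whether $N$ may depend on $\mu$.
As $V$ contains the opposite operations, locality is a symmetric relation.
The $n$-products are
\[
 (a\ooc{i}{n}b)(w)=\Res_{y=0}\,(y-w)^n\,a(y)\circ_i b(w),
 \qquad i\in I,\ n\in\mathbb Z_+,
\]
where the residue is the coefficient at $y^{-1}$.

\begin{definition}[\cite{KS}]\label{defn:Dong}
The operad $\mathcal P$ has the Dong Property, or is a Dong operad, if the pairs
$(a\ooc{i}{n}b,\,c)$, $i\in I$, $n\in\mathbb Z_+$, are local whenever $a,b,c$ are
pairwise local distributions over a $\mathcal P$-algebra.
\end{definition}

One may or may not require each of $a,b,c$ to be local with itself.
The proofs below are valid under both conventions.

\begin{theorem}[\cite{KS}]\label{thm:Sufficient}
If $\mathcal P=\mathcal P(V,R)$ satisfies \eqref{eq:Criterion}, then $\mathcal P$
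is a Dong operad.
\end{theorem}

\begin{proof}
Let $a,b,c$ be pairwise local, with a common exponent $N$. Fix $i,j\in I$ and put
\[
 T=(a(y)\circ_i b(w))\circ_j c(z).
\]
By \eqref{eq:Identities}, $T$ is also a linear combination of the series
$(b(w)\circ_k c(z))\circ_l a(y)$ and $(c(z)\circ_k a(y))\circ_l b(w)$, $k,l\in I$.
Locality of the inner products in these two expressions for $T$ gives
\[
 (w-y)^N\,T=0,\qquad (y-z)^N(w-z)^N\,T=0.
\]
Every term in the binomial expansion of $(w-z)^{2N}=((w-y)+(y-z))^{2N}$ is divisible
by $(w-y)^N$ or by $(y-z)^N$. Hence $(w-z)^{3N}T=0$. Multiplying by $(y-w)^n$ and
taking the residue in $y$, we get
\[
 (w-z)^{3N}(a\ooc{i}{n}b)(w)\circ_j c(z)=0. \qedhere
\]
\end{proof}

\section{The Dong Property: necessity of the criterion}

Let $\delta(z)=\sum_{k\in\mathbb Z}z^k$. Note that $z\delta(z)=\delta(z)$.

\begin{lemma}\label{lem:Test}
Let $p,q,t$ be elements of a $\mathcal P$-algebra such that
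$\mu(p,t)=\mu(q,t)=\mu(t,t)=0$ for all $\mu\in V$. Then any two (possibly equal)
of the distributions
\[
 a(z)=p\,\delta(z),\qquad b(z)=q\,\delta(z),\qquad c(z)=t
\]
form a local pair. If the pair $(a\ooc{i}{0}b,\,c)$ is local, then
$(p\circ_i q)\circ_j t=0$ for all $j\in I$.
\end{lemma}

\begin{proof}
For a pair containing $c$, all products are zero. The other pairs are local since
$(w-z)\delta(w)\delta(z)=0$. Next, $(a\ooc{i}{0}b)(w)=(p\circ_i q)\,\delta(w)$, so
\[
 (w-z)^N(a\ooc{i}{0}b)(w)\circ_j c(z)
 =\big((p\circ_i q)\circ_j t\big)\,(w-z)^N\delta(w)
\]
for every $N\in\mathbb Z_+$. The coefficient of this series at $w^0z^N$ is
$(-1)^N(p\circ_i q)\circ_j t$.
\end{proof}

\begin{theorem}[\cite{KS}]\label{thm:Necessary}
If $\mathcal P=\mathcal P(V,R)$ is a Dong operad, then it satisfies
\eqref{eq:Criterion}.
\end{theorem}

\begin{proof}
Let $J$ be the ideal of $\mathcal P\langle x_1,x_2,x_3\rangle$ generated by
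$\mu(x_k,x_3)$, where $\mu\in V$ and $k=1,2,3$. Apply Lemma~\ref{lem:Test} to the
images $p,q,t$ of $x_1,x_2,x_3$ in $A=\mathcal P\langle x_1,x_2,x_3\rangle/J$.
By the Dong Property,
\[
 (x_1\circ_i x_2)\circ_j x_3\in J,\qquad i,j\in I.
\]
The generators of $J$ are multihomogeneous of degree~2. Therefore the component of
$J$ of multidegree $(1,1,1)$ is spanned by $\nu(\mu(x_2,x_3),x_1)$ and
$\nu(\mu(x_1,x_3),x_2)$ for $\mu,\nu\in V$. In other words, it is the image of
$U_{23}+U_{31}$ in $\mathcal F_V(3)/R$. This proves \eqref{eq:Identities}, and
\eqref{eq:Criterion} follows by Lemma~\ref{lem:Dual}.
\end{proof}

The criterion is now proved in full. The last step, extracting identities from the
multilinear part of an ideal, is the usual one in the theory of 2-varieties
(see \cite{Anderson,GV,KS2}).

\begin{remark}
Relations of degree greater than 3 would not affect either proof. So both theorems
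hold for every binary operad $\mathcal P$ with $V=\mathcal P(2)$ of finite
dimension, if $R$ denotes the kernel of $\mathcal F_V(3)\to\mathcal P(3)$.
This agrees with the observation in \cite{KS,KS2} that the Dong Property depends
only on the quadratic part of an operad.
\end{remark}

\begin{corollary}
If $\mathcal P(V,R)$ is not a Dong operad, then the Dong Lemma fails for a nilpotent
$\mathcal P(V,R)$-algebra of dimension $\dim V+4$.
\end{corollary}

\begin{proof}
Factor the above algebra $A$ by the span of all monomials with a repeated variable.
The quotient is
$\Bbbk p\oplus\Bbbk q\oplus\Bbbk t\oplus V\oplus M$, where $V$ is the component of
multidegree $(1,1,0)$ and $M=\mathcal F_V(3)/(R+U_{23}+U_{31})$.
By Theorem~\ref{thm:Sufficient} and Lemma~\ref{lem:Dual}, $M\ne0$.
The space $M$ annihilates the quotient, so we may further factor out a hyperplane
of $M$. Since the elements $(p\circ_i q)\circ_j t$ span $M$, one of them stays
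nonzero, and Lemma~\ref{lem:Test} applies.
\end{proof}

\section{Applications: pre-Lie algebras and black Manin products}

The failure of the Dong Lemma for pre-Lie algebras was established in \cite{BK} by
means of Gr\"obner--Shirshov bases. Lemma~\ref{lem:Test} reduces it to a
multiplication table.

\begin{example}\label{exmp:preLie}
Consider the algebra with a basis $p,t,u,v$ in which the only nonzero products of
basis elements are
\[
 pp=u,\qquad ut=v.
\]
Here $x_1(x_2x_3)=0$ identically and $(x_1x_2)x_3$ is symmetric in $x_1,x_2$, so the
algebra is left-symmetric. We have $pt=tp=tt=0$, but $(pp)t=v\ne0$.
By Lemma~\ref{lem:Test} with $q=p$, the operad $\pre\Lie$ is not Dong.
Neither is $\post\Lie$, since a pre-Lie algebra is a post-Lie algebra with zero
bracket.
\end{example}

Write an element $r\in\mathcal F_V(3)$ as $r=\sum_\sigma\sigma r_\sigma$, where
$\sigma$ runs over $e,(123),(132)$ and $r_\sigma\in V\vecotimes V$.
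Put $\pi(r)=r_e$. Then \eqref{eq:Identities} takes the form
\begin{equation}\label{eq:Projection}
 \pi(R)=V\vecotimes V.
\end{equation}
The black Manin product \cite{GK,LV} of $\mathcal P=\mathcal P(V,R)$ and
$\mathcal Q=\mathcal P(W,S)$ is the operad
$\mathcal P\bullet\mathcal Q=\mathcal P(E,R\bullet S)$, where
$E=\Bbbk_-\otimes V\otimes W$ and $R\bullet S$ is spanned by the elements
\[
 \sum_\sigma\sigma(r_\sigma\otimes s_\sigma),\qquad r\in R,\ s\in S.
\]
Here the linear space $E\vecotimes E$ is identified with
$(V\vecotimes V)\otimes(W\vecotimes W)$. The ``if'' part of the next statement was
proved in \cite{KS} by a computation with formal distributions.

\begin{theorem}\label{thm:Black}
Let $V,W\ne0$. Then $\mathcal P\bullet\mathcal Q$ is a Dong operad if and only if
both $\mathcal P$ and $\mathcal Q$ are Dong operads.
\end{theorem}

\begin{proof}
By definition, $\pi(R\bullet S)=\pi(R)\otimes\pi(S)$. Comparing dimensions, we see
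that this is the whole of $(V\vecotimes V)\otimes(W\vecotimes W)$ if and only if
$\pi(R)=V\vecotimes V$ and $\pi(S)=W\vecotimes W$. It remains to apply the criterion
in the form \eqref{eq:Projection}.
\end{proof}

Together with Example~\ref{exmp:preLie}, this recovers one more result of \cite{KS}:
for $V\ne0$, the splittings $\pre\mathcal P=\pre\Lie\bullet\mathcal P$ and
$\post\mathcal P=\post\Lie\bullet\mathcal P$ never have the Dong Property.

\end{document}
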